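\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\Id{\mathrm{Id}}
\def\one{\mathbf{1}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\FF{\mathbb{F}}
\def\kk{\Bbbk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{A uniform bang-bang theorem for Kolmogorov's equations with finitely
many states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic matrix is embeddable if it is a value of the solution of
Kolmogorov's equations for some time-dependent $Q$-function. This paper proves
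that every embeddable $n\times n$ matrix is a product of at most $N(n)$ Poisson
matrices, each of which allows a single transition. The number $N(n)$ depends
only on $n$. In particular, it does not depend on the determinant, and the same
bound holds for singular limits of embeddable matrices. Such a bound was known
only for $n\le3$. It follows that, for every $n$, embeddability is
characterized by finitely many polynomial inequalities in the entries of the
matrix, and that these inequalities can be computed.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

Let $X=\{1,\dots,n\}$. A \emph{$Q$-function} on $X$ is an integrable function
$Q(t)$, $0\le t\le1$, whose values are $n\times n$ matrices with nonnegative
off-diagonal entries and zero row sums. It defines a transition function
$P(u,t)$, which is the unique absolutely continuous solution of the backward
and forward Kolmogorov equations
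\begin{equation}\label{KE}
\frac{\partial}{\partial u}P(u,t)=-Q(u)P(u,t),\qquad
\frac{\partial}{\partial t}P(u,t)=P(u,t)Q(t),\qquad P(t,t)=\Id .
\end{equation}
A stochastic matrix is called \emph{embeddable} if it equals $P(0,1)$ for some
$Q$-function.

Denote by $E_{ij}$ the matrix units. A matrix $\Id+a(E_{ij}-E_{ii})$, where
$0\le a\le1$, is called an \emph{elementary stochastic matrix}. If $a<1$, it is
called a \emph{Poisson matrix}. It is then the transition matrix for a period
in which only the jump from $i$ to $j$ is possible.

Equations \eqref{KE} go back to Kolmogorov~\cite{Kol}. For general state
spaces, Feller~\cite{Fel} solved them for continuous $Q$-functions, and
Feinberg, Mandava, and Shiryaev~\cite{FMS} for measurable ones. The embedding
problem is the inverse problem of describing the values of the solutions.
Goodman~\cite{Goo} showed that every continuous transition function on a finite
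state space satisfies \eqref{KE} after a change of time. Johansen~\cite{Joh}
treated $Q$ as a control and proved that the interior points of the set of
embeddable matrices are finite products of Poisson matrices. Such products are
known as bang-bang representations.

For $n=3$, Johansen and Ramsey~\cite{JR} proved that six factors suffice if
$\det P\ge1/2$. This gives a general bound of order $\log(1/\det P)$.
Frydman~\cite{Fry} found a $3\times3$ matrix that needs seven factors, and
Robert~\cite{Rob} recently proved that seven factors always suffice. To our
knowledge, no bound independent of the matrix has been obtained for any
$n\ge4$; see Baake and Sumner~\cite{BS} for a survey and for applications of
the case $n=4$. The main result of this paper provides such a bound for all $n$.

\begin{theorem}\label{main}
For every $n$ there is a number $N(n)$ with the following properties.

(i) An $n\times n$ stochastic matrix is embeddable if and only if it is a
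product of at most $N(n)$ Poisson matrices.

(ii) It is a limit of embeddable matrices if and only if it is a product of at
most $N(n)$ elementary stochastic matrices.
\end{theorem}

\begin{corollary}\label{semialg}
The set of embeddable $n\times n$ matrices is a finite union of sets defined by
finitely many polynomial equations and inequalities with integer coefficients.
There is an algorithm that computes these polynomials from $n$.
\end{corollary}

We mention two applications.

(i) Whether a transition matrix can come from a nonhomogeneous jump Markov
process is determined by the signs of finitely many polynomials. In particular,
this question is decidable for matrices with rational entries.

(ii) Suppose that the transition rates can be chosen freely and that a
criterion depends on the transition matrices between $k+1$ observation times.
Then every value attained by a measurable control is attained by a piecewise
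constant control with at most $kN(n)$ pieces, with one possible jump on each.

The proof is by induction on $n$. Sections~\ref{s2} and~\ref{s3} reduce it to
Theorem~\ref{approx}, which states that some part of every long product has a
very accurate short approximation. Section~\ref{s4} replaces a hypothetical
family of counterexamples with one infinite product, in which the states
separate into classes. Section~\ref{s5} moves the transitions between the
classes out of a long time interval, shortens this interval by induction, and
corrects the resulting error.

Several ingredients are classical. These are Doob's transform, Birkhoff's
contraction theorem~\cite{Bir}, and the reduction of linear parameters in
Carath\'eodory's theorem. Inequalities \eqref{mult} are an approximate form of
the maximum principle for the control problem of~\cite{Joh}. Our classes
resemble the jets in the decomposition-separation theorem for nonhomogeneous
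chains~\cite{Son}, although that theorem is not used.

\section{Products of elementary matrices}\label{s2}

This section restates the problem for nonnegative matrices and provides four
auxiliary lemmas. We write $\one$ for the column of ones and $|A|$ for the
largest absolute value of an entry of $A$. A matrix is \emph{positive} if all
its entries are positive. For $Z\subset X$, the matrix $B_Z$ consists of the
unit columns indexed by $Z$, and $\Pi_Z=B_ZB_Z^T$.

A \emph{step} is a nonnegative matrix that differs from $\Id$ in at most one
row and has at most one positive off-diagonal entry. A \emph{word} is a finite
product of steps, and its \emph{length} $\len$ is the number of its nondiagonal
steps. We use the same symbol for a word and its value, and denote the set of
values by $\cS_n$. A \emph{factor} of a word is a product of consecutive steps.
The transpose of a word is a word of the same length.

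A matrix of rank $r$ has a \emph{narrow form} if it equals $h_1h_0h_2$, where
$h_1,h_2$ are words, $h_0$ vanishes outside $Z\times Z$ for a set $Z$ of $r$
states, and the $Z\times Z$ submatrix of $h_0$ is an interior point of $\cS_r$.

\begin{theorem}\label{words}
For every $n$ there are $N_n$ and $L_n$ with the following properties.

$(G_n)$ Every word on $n$ states equals a word of length at most $N_n$.

$(F_n)$ For any $L_n$ positive matrices from $\cS_n$, some product of
consecutive ones has a narrow form.
\end{theorem}

Both statements are trivial for $n=1$. \emph{Until the end of
Section~\ref{s5}, we assume that $n\ge2$ and that $(G_k)$ and $(F_k)$ hold for
$k<n$.}

\begin{lemma}\label{doob}
A word of length $m$ equals $DA_1\cdots A_m$, where $D$ is nonnegative and
diagonal and the $A_s$ are elementary stochastic matrices. If the word has the
form $h_1\Pi_Zh_2$, then the product of $D$ and the matrices $A_s$ coming from
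$h_1$ has zero columns outside $Z$.
\end{lemma}
\begin{proof}
Let $G_1,G_2,\dots$ be the steps, and let $v_s=G_{s+1}G_{s+2}\cdots\one$. Put
$A_s(i,j)=G_s(i,j)v_s(j)/v_{s-1}(i)$ if $v_{s-1}(i)>0$, and use the row of $\Id$
otherwise. Then $A_s$ is an elementary stochastic matrix, $A_s=\Id$ if $G_s$ is
diagonal, and $\diag(v_{s-1})A_s=G_s\diag(v_s)$. Hence
$\diag(v_0)A_1\cdots A_s=G_1\cdots G_s\diag(v_s)$, which implies both claims.
\end{proof}

Put $U_\rho=\Id+\rho\one\one^T$.

\begin{lemma}\label{ball}
There is $c>0$ such that, for $0<\rho\le c$, every matrix $A$ with
$|A-U_\rho|\le\rho/2$ is a word of length at most $n^2$.
\end{lemma}
\begin{proof}
Take the product of all matrices $\Id+Y_{ij}E_{ij}$ in a fixed order. It equals
$\Id+Y+O(|Y|^2)$. By the inverse function theorem, it takes the value $A$ at
some $Y=A-\Id+O(\rho^2)$. This $Y$ is positive for small $\rho$.
\end{proof}

\begin{lemma}\label{blocks}
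There is $b$ with the following property. If no factor of a nonsingular word
equals a shorter word, then every factor of length $b$ is a positive matrix.
\end{lemma}
\begin{proof}
Consider a factor whose transitions do not form a strongly connected graph on
$X$. Then no step leads from $X\setminus Z$ to $Z$ for some proper nonempty
subset $Z$. The factor is block triangular, and its off-diagonal block is
linear in the off-diagonal entries of the steps from $Z$ to $X\setminus Z$. By
Carath\'eodory's theorem for cones, the same value is obtained with at most
$n^2$ such steps. Between them, steps inside $Z$ commute with steps inside
$X\setminus Z$. By induction, the factor therefore has length at most some
$b_0$. A product of $n-1$ nonsingular words with strongly connected graphs is
positive, so we can take $b=(n-1)(b_0+1)$.
\end{proof}

Let $\mathcal Z$ be the space of vectors in $\mathbb R^k$ with zero sum. For a
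linear map $F$ of $\mathcal Z$, extended by $F\one=0$, put
$\Lambda(F)=k^{-1}\one\one^T+F$. Then $\Lambda(F)\Lambda(F')=\Lambda(FF')$.
The determinant of $F$ is taken on $\mathcal Z$.

\begin{lemma}\label{cluster}
If $F$ is sufficiently small and $\det F\ge0$, then $\Lambda(F)=h_1\Pi_Zh_2$,
where $|Z|=1+\rank F$ and the lengths of $h_1,h_2$ are bounded in terms of $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{ball}, $\Lambda((1-\epsilon)R)$ is a word of bounded length for a
small fixed $\epsilon$ and all rotations $R$ close to the identity. The
rotation group is compact and connected. Hence there is $c>0$ such that
$\Lambda(cR)$ is a word of bounded length for all rotations $R$.

Let $e=(1,-1,0,\dots,0)^T/\sqrt2$. For $0\le t\le1$, the matrix
$\Lambda(\Id-tee^T)$ is a product of two elementary stochastic matrices. By the
singular value decomposition, every $F$ with $\det F\ge0$ and norm at most
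$c^k$ is an alternating product of $k$ maps $cR$ and $k-1$ maps $\Id-tee^T$.
Thus $\Lambda(F)$ is a word of bounded length.

If $F$ is singular, the same decomposition gives $F=F_1F_0F_2$, where $F_1,F_2$
are small and singular and $\Lambda(F_0)$ averages the last $k-\rank F$ states.
This averaging can be done by moving these states to one of them and then
spreading it out.
\end{proof}

\section{Reduction to an approximation theorem}\label{s3}

In this section we state the main technical result and derive
Theorem~\ref{words} from it. For a positive matrix $g$, put
\[
\chi(g)=\max_{i,j,k,l}\frac{g_{ik}g_{jl}}{g_{il}g_{jk}} .
\]
This number is invariant under transposition and under multiplication by
positive diagonal matrices. It does not increase when $g$ is multiplied on
either side by a nonnegative matrix, provided that the product is positive. By
Birkhoff's theorem~\cite{Bir}, $\chi(g_1\cdots g_m)\to1$ as $m\to\infty$,
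uniformly over matrices with $\chi(g_i)$ bounded by a given constant. If $g$ is
column-stochastic, then the ratio of two entries of one row is at most
$\chi(g)$.

For $v\ge0$ put $\|\xi\|_v=\max_p|\xi_p|/v_p$, where $0/0=0$. Then
$\|g\xi\|_{gv}\le\|\xi\|_v$ for every nonnegative matrix $g$. A word $h$ is
\emph{stiff on $Z$} if $hB_Z$ is positive and
\[
\chi(hB_Z)\,\|hB_Zx\|_{hB_Z\one}\ge|x|\qquad\text{for all }x.
\]

\begin{definition}\label{good}
Let $C\ge2$ be an integer. A word $g$ is \emph{$C$-good} if, after
multiplication of $g$ on both sides by suitable positive diagonal matrices,
there are $\rho\in(0,1/C]$, a nonempty set $Z$, and nonsingular words $h_1,h_2$
such that:

(i) the entries of $g$ lie in $[\rho,1]$, and some minor of order $|Z|$ is at
least $\rho$ in absolute value;

(ii) $|g-U_\rho h_1\Pi_Zh_2U_\rho|\le\rho^C$;

(iii) $\len h_1+\len h_2\le\len g-C$;

(iv) $h_1$ and $h_2^T$ are stiff on $Z$.
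\end{definition}

A \emph{block} is a word whose value is a positive matrix.

\begin{theorem}\label{approx}
For all $b$ and $C$ there is $L$ such that every product of $L$ blocks of
length at most $b$ has a $C$-good factor made of consecutive blocks.
\end{theorem}

Theorem~\ref{approx} is proved in Sections~\ref{s4} and~\ref{s5}. The next two
lemmas turn the approximation into an equality.

\begin{lemma}\label{stiff}
There is $N$ such that, if a nonsingular word $h$ is stiff on $Z$, then
$hB_Z=h'B_Z$ for some nonsingular word $h'$ of length at most $N$.
\end{lemma}
\begin{proof}
Let $h'$ be a shortest nonsingular word with $h'B_Z=hB_Z$. Fix a large $C$
depending only on $n$. If $h'$ is long enough, then Lemma~\ref{blocks} and
Theorem~\ref{approx} give $h'=g_1gg_2$ with $g$ being $C$-good. We absorb the
diagonal matrices of Definition~\ref{good} into $g_1$ and $g_2$.

Let $v=g_2B_Z\one$ and $\xi=g_2B_Zx$. Then
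\[
\|g\xi\|_{gv}\ge\|hB_Zx\|_{hB_Z\one}\ge\frac{|x|}{\chi(hB_Z)}
\ge\frac{\|\xi\|_v}{\chi(g)}\ge\rho^2\|\xi\|_v ,
\]
where the second inequality is stiffness, the first and third ones follow from
the monotonicity of the norms and of $\chi$, and the last one follows from (i).
With $\bar v=\sum_pv_p$, this gives $|g\xi|\ge\rho^3\bar v\|\xi\|_v$.

Replace the zeros on the diagonal of $\Pi_Z$ in (ii) with small positive
numbers. We obtain a nonsingular word $\hat g$ with $|g-\hat g|\le2\rho^C$, and
so $|(g-\hat g)\xi|\le2\rho^C\bar v\|\xi\|_v$. Hence there is a matrix
$Y=O(\rho^{C-3})$ with $g\xi=(\Id+Y)\hat g\xi$ for all $x$. By
Lemma~\ref{ball}, applied to $(\Id+Y)U_\rho$ and $U_\rho$, the matrix
$(\Id+Y)\hat g$ is a nonsingular word of length at most $\len g-C+2n^2$. This
contradicts the choice of $h'$.
\end{proof}

\begin{lemma}\label{exact}
For every $N$ there is $N'$ such that the following holds for all sufficiently
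large $C$. If $g\in\cS_n$ satisfies (i) and (ii) of Definition~\ref{good} with
$\len h_1,\len h_2\le N$, then $g$ has a narrow form and equals a word of
length at most $N'$.
\end{lemma}
\begin{proof}
The constants $c$ below depend only on $n$ and $N$. Let $r=|Z|$. We use the
following fact. If two bounded matrices $G,G'$ of rank $r$ have a minor of
order $r$, in the same position, of absolute value at least $\rho/2$, then
\begin{equation}\label{orbit}
G'=(\Id+Y)G(\Id+Y'),\qquad Y,Y'=O(\rho^{-c}|G-G'|).
\end{equation}
It follows by block Gaussian elimination with this minor as the pivot.

The matrix $h=h_1\Pi_Zh_2$ is bounded by (ii). Write it as in
Lemma~\ref{doob}. For a small $\theta>0$, replace $D$ with $D+\theta\Id$ and
each $A_s$ with $(1-\theta)A_s+\theta\Id$. Let $A$ and $A'$ be the resulting
parts that correspond to $h_1$ and $h_2$. The columns of $A$ outside $Z$ are
$O(\theta)$.

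Fix $i\in Z$. Let $\Lambda(F)$ act on the $k=n-r+1$ states in
$\{i\}\cup(X\setminus Z)$, and as the identity on the other states. Let $D'$ be
diagonal, with entry $k$ at $i$, entries $\theta$ outside $Z$, and entries $1$
elsewhere. Put $A''=D'A'$. Then $A\Lambda(0)A''=h+O(\theta)$, this product has
rank $r$, and the inverses of $A$ and $A''$ are $O(\theta^{-c})$.

Take $\theta=\rho^{c_1}$, where $c_1$ is so large that the errors in
\eqref{orbit} are $O(\rho^2)$ for $G=U_\rho A\Lambda(0)A''U_\rho$ and
$G'=U_\rho hU_\rho$. By (ii),
\[
g=(\Id+Y)U_\rho A\,T\,A''U_\rho(\Id+Y'),\qquad
T=\Lambda(0)+O(\rho^C\theta^{-c}).
\]
Since $\det g\ge0$, we have $\det T\ge0$. The matrix $\Lambda(0)$ is an
orthogonal projection of rank $r$. Gaussian elimination gives
$T=(\Id+Y_1)\Lambda(F)(\Id+Y_2)$, where $Y_1,Y_2,F=O(\rho^C\theta^{-c})$,
$\det F\ge0$, and $\rank F=\rank g-r$.

We move $\Id+Y_1$ and $\Id+Y_2$ outward by conjugation with $A$ and $A''$. For
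large $C$ this gives
\[
g=U'A\Lambda(F)A''U'',\qquad |U'-U_\rho|,\ |U''-U_\rho|\le\rho/4 .
\]
By Lemmas~\ref{ball} and~\ref{cluster}, this is a word of bounded length that
contains a factor $\Pi_{Z'}$ with $|Z'|=\rank g$. Replace $\Pi_{Z'}$ with
$\Pi_{Z'}U_\eta\Pi_{Z'}$. For small $\eta>0$, the change is compensated by
small changes of $U'$ and $U''$, as in \eqref{orbit}. This is a narrow form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{words}]
Take $N$ from Lemma~\ref{stiff}, and then $N'$ and $C>N'$ from
Lemma~\ref{exact}. For a $C$-good word $g$, Lemma~\ref{stiff} replaces $h_1$
and $h_2$ with words of length at most $N$ without changing $h_1\Pi_Zh_2$. So
$g$ has a narrow form and equals a word of length at most $N'<\len g$.

A shortest word with a given nonsingular value thus has no $C$-good factor. Its
length is bounded by Lemma~\ref{blocks} and Theorem~\ref{approx}. By
Lemma~\ref{doob}, every product of Poisson matrices is then a product of at
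most $N_n$ elementary stochastic matrices, for some $N_n$. By compactness, the
same is true for every product of elementary stochastic matrices.
Lemma~\ref{doob} now gives $(G_n)$. Finally, $(F_n)$ follows from
Theorem~\ref{approx} with $b=N_n$.
\end{proof}

\section{Infinite words}\label{s4}

In this section and the next one, we suppose that Theorem~\ref{approx} fails
for some $b$ and $C$. The goal of this section is to obtain a single
counterexample with a regular structure.

Call a product of blocks of length at most $b$ \emph{bad} if no product of its
consecutive blocks is $C$-good. From now on, factors consist of whole blocks.
Factors and transposes of bad words are bad. We apply the construction of
Lemma~\ref{doob} to the transpose of a bad word. This multiplies each block by
positive diagonal matrices and turns it into a product of $b$ transposed
elementary stochastic matrices, without increasing its length. Each of these
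matrices is a product of two steps with entries in $[0,1]$. We call such words
\emph{normalized}. Their blocks are column-stochastic.

Let $\FF$ be an ultrapower of $\mathbb R$ and $\cO$ a convex subring of $\FF$.
Let $v$ be the valuation with ring $\cO$. Its value group is divisible, and
limits in it refer to the order topology. We write $x\lesssim y$, $x\ll y$, and
$x\approx y$ if $v(x)\ge v(y)$, $v(x)>v(y)$, and $v(x)=v(y)$, respectively. An
element $x\approx1$ is a \emph{unit}. A finite sum of nonnegative elements has
the same valuation as its largest term.

The ring $\cO$ contains a real closed field $\kk$ that maps isomorphically onto
the residue field~\cite{DL}. The \emph{residue} of $x\in\cO$ is the element
$\bar x\in\kk$ with $x-\bar x\ll1$. First-order statements transfer between
real closed fields~\cite{BCR}. In particular, $(G_k)$ and $(F_k)$ hold over
$\kk$ and $\FF$ for $k<n$. For a given pattern of steps, being $C$-good is a
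first-order property.

Consider a normalized word over $\FF$ that is infinite to the left. Time is an
integer that counts steps, and $P(s,t)$ is the product of the steps between $s$
and $t$. A \emph{path} is a sequence of states at consecutive times. Its
\emph{weight} is the product of the corresponding entries of the steps, and a
\emph{unit path} is one whose weight is a unit. For a factor $V$ put
$\Delta(V)=-v(\chi(V))$.

Choose block boundaries $c_0>c_1>\cdots$, called \emph{cuts}. The intervals
$V_a=[c_{a+1},c_a]$ are called \emph{windows}. By Ramsey's theorem, we can
choose the cuts so that the residues of all $P(c_a,c_{a'})$, $a>a'$, have the
same support $\cE$, and the ranks of their principal submatrices do not depend
on $a,a'$. The relation $\cE$ is transitive. A \emph{class} is a maximal
nonempty set $I$ with $I\times I\subset\cE$. Every column has a unit entry, so
for each state $q$ there is a class $I$ with $I\times\{q\}\subset\cE$.

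For $t\in V_a$, let $I(t)$ be the set of states at time $t$ that lie on a unit
path from $I$ at time $c_{a+1}$ to $I$ at time $c_a$. The following facts are
immediate from transitivity.
\begin{itemize}
\item The sets $I(t)$ are disjoint for different classes, and a unit path from
$I(s)$ to $I(t)$ stays in the class.
\item Every state of $I(t)$ lies on a unit path that stays in the class at all
times up to $c_0$.
\item If $[s,t]$ contains a window, then every state of $I(s)$ is joined to
every state of $I(t)$ by a unit path.
\end{itemize}
We write $P_{pJ}(s,t)$, $P_{Iq}(s,t)$, and $P_{IJ}(s,t)$ for the sums of the
entries of $P(s,t)$ over the rows in $I(s)$ and the columns in $J(t)$.

Let $r$ be the rank of the residue of $P(c_a,c_{a'})$, and let $r_I$ be the
rank of its $I\times I$ submatrix. Then
\begin{equation}\label{ranks}
r=\sum\nolimits_Ir_I .
\end{equation}
Indeed, the residues are block triangular, with the classes and zeros on the
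diagonal. Consider a splitting into two diagonal blocks, and a product over two
windows. The lower block of the product has the same kernel as the lower block
of the second window, because their ranks are equal. So the vectors in the
image of the product with zero lower part lie in the image of the upper block
of the first window. Hence the ranks add, and \eqref{ranks} follows by
induction.

Let $e_a$ be the smallest valuation among the minors of order $r+1$ of
$P(c_{a+1},c_a)$ and the weights of the paths across $V_a$ that avoid all
classes.

\begin{lemma}\label{structure}
There are $\FF$, $\cO$, a normalized word over $\FF$ that is infinite to the
left and has no $C$-good factor, and cuts as above, with the following
properties.

(a) $e_a>0$, and $e_a\ge2(C+2)\Delta(V_{a'})$ for $a'>a$.

(b) There are $\delta_{IJ}>0$ with $\delta_{II}=1$ and
$\delta_{IK}\delta_{KJ}\lesssim\delta_{IJ}$ such that
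$P_{IJ}(s,t)\lesssim\delta_{IJ}$ for $s\le t\le c_0$ and
$v(P_{IJ}(V_a))\to v(\delta_{IJ})$ as $a\to\infty$. Each pair $I\ne J$ either
is \emph{steady}, meaning that $P_{IJ}(V_a)\approx\delta_{IJ}$ for all $a$, or
satisfies $P_{IJ}(V_a)\gg P_{IJ}(c_a,c_0)$ for all $a\ge1$.

(c) There are at least two classes. For each class $I$, the maximum of $|I(t)|$
over $t\le c_0$ is attained in every window.
\end{lemma}

\begin{proof}
Put $f=\log\chi$. We distinguish two cases.

\emph{Case 1. For every $\ell$ there is $\ell'\ge3\ell$ such that every bad
word $w$ with $\ell'$ blocks has a factor with $\ell$ blocks and
$f>2f(w)+2$.} Let $\ell_1=1$ and $\ell_{a+1}=\ell_a'$. In a bad word $u_m$ with
$\ell_m$ blocks, choose factors $u_1\subset\dots\subset u_m$ so that $u_a$ has
the largest $f$ among the factors of $u_{a+1}$ with $\ell_a$ blocks. Then
$f(u_a)>2f(u_{a+1})+2$. The word $u_{a+1}$ contains a factor $u_a'$ with
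$\ell_a$ blocks next to $u_a$, and $f(u_a')\le f(u_a)$.

Let $m\to\infty$ along a free ultrafilter. After a transposition, we may assume
that $u_a'$ is to the left of $u_a$ for infinitely many $a$. Normalize the
words, take their ultraproduct, and keep the part to the left of $u_1$. Each
$\chi(u_a)$ is infinite. Let $\cO$ consist of the $x$ with $|x|^k<\chi(u_a)$
for all $k$ and $a$. Then $\Delta>0$ for every factor, and $\Delta(u_a')\to0$.

Choose cuts as above. The entries of a row differ by a factor of at most
$\chi$, and a row in a class has a unit entry. Therefore
\begin{equation}\label{limit}
\lim_{a\to\infty}v(P_{IJ}(c_a,c_{a'}))\quad
\text{exists and does not depend on }a',
\end{equation}
the limit being $0$. A unit path across $n$ windows repeats a state at the
cuts, and so it meets a class. Thus $e_a>0$ after we pass to a subsequence of
the cuts. Since $\Delta(u_a')\to0$, a further subsequence satisfies (a).

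\emph{Case 2. For some $\ell$ there are arbitrarily long bad words $w$ in which
all factors with $\ell$ blocks have $f\le2f(w)+2$.} Suppose that $f(w)$ is
bounded along a sequence of such words. By Birkhoff's theorem, they have long
factors that, after diagonal scaling, have entries in $[1/2,1]$ and are
arbitrarily close to $\one\one^T$. Such a factor is $C$-good with $\rho=1/C$
and $|Z|=1$, which is impossible. So $f(w)\to\infty$.

Normalize these words. To each block boundary assign the family of numbers
$-\log|M|/f(w)\in[-1,\infty]$, where $M$ runs over the minors of all $P(s,t)$
and time is counted from this boundary. These families lie in a compact
metrizable space. Along a subsequence, their empirical distributions converge
to a probability measure that is invariant under the shift by one block. By
Poincar\'e's recurrence theorem, there is a point in its support with the
following property for the countably many events used below:
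\begin{quote}
(R) an event that occurs at some time occurs infinitely often to the left.
\end{quote}
Center the words so that their families converge to this point, and take the
ultraproduct. Let $\cO$ consist of the $x$ with $|x|^k<\chi(w)$ for all $k$.
When the ratio $-\log|x|/f(w)$ is finite, we identify $v(x)$ with its standard
part. Every factor has $\Delta\ge1$, and every factor with at least $\ell$
blocks has $\Delta\le2$. Choose cuts as above.

For rational $\eta>0$, apply (R) to the events that all minors of a given order
of a factor with a given number of blocks have valuations at least $\eta$.
Valuations of minors of a fixed order are superadditive under products, by the
Cauchy--Binet formula. So the minors of order $r+1$ have arbitrarily large
valuations on sufficiently long intervals.

Next, let $\mu$ be the largest number such that every factor is crossed by
$\mu$ disjoint unit paths. Apply (R) to the events that any $\mu+1$ disjoint
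paths across a factor have total valuation at least $\eta$. By compactness,
there are $\mu$ disjoint unit paths that are infinite to the left. Far enough
to the left, each of them stays in a class. A path that avoids the classes is
disjoint from them. Its valuation on sufficiently long intervals is therefore
arbitrarily large. Thus a subsequence of the cuts satisfies (a).

To prove \eqref{limit}, let $\pi,\pi'$ be unit paths that are infinite to the
left. Let $u_\pi(q,t)$ be the infimum of the valuations of the paths from $\pi$
to the state $q$ at time $t$. Let $d_{\pi\pi'}(t)$ be the maximum of
$u_\pi(q,t)$ over the states $q$ that can be reached from $\pi'$ at time $t$ by
a unit path. This function is nonincreasing in $t$. At block boundaries
$t\le c_0$ it lies in $[0,2]$, and it depends only on the classes $I,J$ in
which $\pi,\pi'$ eventually lie.

Consider the event that, for some $\pi,\pi'$, this function drops by at least
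$\eta$ across the current block. It is defined without reference to the cuts,
and it is analytic, hence measurable. It occurs only finitely often to the
left. By (R) it never occurs, and so $d_{\pi\pi'}$ is constant. The limit in
\eqref{limit} lies between $d_{\pi\pi'}(c_{a'-2})$ and $d_{\pi\pi'}(c_{a'})$.
This proves \eqref{limit} after the first two cuts are discarded.

\emph{End of the proof in both cases.} Passing to a subsequence of the cuts
preserves the classes and (a). Choose $\delta_{IJ}>0$ with the valuation
\eqref{limit}. The two inequalities in (b) follow by extending and
concatenating paths. By Ramsey's theorem, we may assume that, for each pair,
this valuation is attained either between all pairs of cuts or between none.
Choosing the cuts sufficiently far apart now gives (b) and the second part of
(c).

Suppose that there is only one class $I$. Consider three consecutive windows,
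and let $\alpha_p$ be the value of $P_{pI}$ over the first two. Every state is
reached from $I$ by a unit path. So all entries of row $p$ of the product over
the three windows are $\gtrsim\alpha_p$. A path from $p$ that meets $I$ in the
second window has weight $\lesssim\alpha_p$. By (a), so do all other paths from
$p$. Hence this product has $\Delta=0$, a contradiction.
\end{proof}

\section{Proof of the approximation theorem}\label{s5}

In this section we find a $C$-good factor in the word provided by
Lemma~\ref{structure}. This contradiction proves Theorem~\ref{approx}.

An \emph{exit} from a class $I$ is an entry $G_{ij}$ of a step from time $s$ to
time $s+1$ such that $i\in I(s)$ and $j\notin I(s+1)$. Put $m_0=9\cdot2^{n^2}$
and $m=(3n+1)(m_0+1)$. A \emph{slot} consists of the following consecutive
windows, from left to right: $m$ \emph{damped} windows, one \emph{margin}
window, and $m'$ \emph{middle} windows. Here $m'$ is a large number depending
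on $n$ and $C$. Let the \emph{zone} be the union of $(n^2+1)^n$ consecutive
slots to the left of $c_1$, and let $z$ be the number of its steps.

Choose $\gamma>0$ so that $\gamma\le e_a/2$ for $V_0$ and for the windows of the
zone, and $v(x-\bar x)\ge\gamma$ for all entries $x$ of the steps in the zone.
Put $\omega=\gamma/(10(C+2))$. Choose positive elements
$\theta,\varepsilon,\kappa_1,\dots,\kappa_m$ such that
\[
v(\theta)=\omega,\quad v(\varepsilon)=4\omega,\quad v(\kappa_1)>0,\quad
v(\kappa_{k+1})>z\,v(\kappa_k),\quad z\,v(\kappa_m)\le\omega .
\]
By Lemma~\ref{structure}(b), there are $m$ consecutive windows to the left of
the zone in which $P_{IJ}\gtrsim\theta\delta_{IJ}$ for all $I,J$. We call them
the \emph{initial} windows. Let $t_0$ be the left end of the first one, and let
$\chi_0$ and $\Delta_0$ be its values of $\chi$ and $\Delta$. We shall prove
that $g=P(t_0,c_0)$ is $C$-good.

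For each class $I$, choose $r_I$ rows and $r_I$ columns in $I$ that give a unit
minor of $g$. By triangularity and \eqref{ranks}, together they give a unit
minor of order $r$. Let $\Sigma$ consist of the chosen columns of
$S=P(c_1,c_0)$. Gaussian elimination gives a matrix $\beta$ over $\cO$ such that
\begin{equation}\label{schur}
\text{all entries of }S-\Sigma\beta\text{ have valuations at least }e_0 .
\end{equation}
Put
\[
y=P(t_0,c_1)\Sigma,\qquad
\delta_{pK}=\sum\nolimits_IP_{pI}(t_0,c_0)\,\delta_{IK}\quad(p\in X).
\]
An $n\times r$ matrix has \emph{order} $\alpha$ if its entries in row $p$ and in
the columns of class $K$ have valuations at least $v(\delta_{pK})+\alpha$. We
shall use the following observation. Suppose that a path from $p$ at time $t_0$
to $K$ at time $c_0$ visits the same class at times $s\le s'$. Then
\begin{equation}\label{outside}
\text{the weight of its part outside }[s,s']\text{ is }\lesssim\delta_{pK}.
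\end{equation}

Let $\pi_p$ be the largest entry in row $p$ of the first initial window. The
blocks are column-stochastic, so the entries of row $p$ of $P(t_0,t)$ lie in
$[\pi_p/\chi_0,\pi_p]$ at all later cuts $t$. In particular,
\begin{equation}\label{rows}
\pi_p/\chi_0\lesssim\delta_{pK}\lesssim\pi_p .
\end{equation}

\begin{lemma}\label{clear}
The exits in the zone can be multiplied by numbers in $[0,2]$ so that $y$
changes by a matrix of order $\gamma$ and the following holds in one of the
slots. All exits are multiplied by $\kappa_k$ in the $k$-th damped window, and
by $0$ in the margin and middle windows.
\end{lemma}
\begin{proof}
Fix a class $I$, and give its exits a separate multiplier in each window of the
zone. A path that uses two of these exits leaves $I$ and returns to it within
the zone. This part of the path is not a unit path, so its valuation is at
least $\gamma$. By \eqref{outside}, $y$ is an affine function of the
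multipliers up to a matrix of order $\gamma$.

For a slot $a$, let $Y_a$ be the change of this affine function when the slot
receives the required multipliers. For any $n^2+1$ slots, there is a relation
$\sum_ax_aY_a=0$ with $|x_a|\le1$ and with $x_a=1$ for some $a$. In slot $a$,
use the multiplier $1+x_a(\kappa-1)$ in place of each required multiplier
$\kappa$. These numbers lie in $[0,2]$, the affine function is unchanged, and
one slot has the required multipliers.

Do this in disjoint groups of $n^2+1$ slots, keep one such slot from each
group, and repeat with the next class. The estimates remain valid, because no
valuation has decreased and the steps inside the classes are unchanged. There
are at most $n$ classes, so at least one slot remains.
\end{proof}

We work with this slot from now on. Let $\bar t$ be the left end of its middle
windows.

\begin{lemma}\label{middle}
The middle windows can be replaced with a word over $\kk$ so that $y$ changes
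by a matrix of order $\gamma$, the length decreases by at least $m'-c$, where
$c$ depends only on $n$, and the following holds.

The new word deletes the states outside the classes and does not mix the
classes. At some time $t^*$ it passes through a set $Z$, which is a disjoint
union of sets $Z_I$ with $|Z_I|=r_I$. The matrix from $I(\bar t)$ to $Z_I$ is
positive, and its last factor $h_0^I$ is an interior point of $\cS_{r_I}$. The
residue of the product within each class is unchanged.
\end{lemma}
\begin{proof}
There are no exits in the margin. So a path that is outside the classes at time
$\bar t$ has avoided them throughout the margin. By \eqref{rows} and
Lemma~\ref{structure}(a), deleting these paths changes $y$ by a matrix of order
$\gamma$. All remaining paths stay in one class throughout the middle windows.
Replace the entries along them with their residues. By \eqref{outside}, this is
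another change of order $\gamma$.

Let $n_I=\max_t|I(t)|$. Since there are at least two classes, $n_I<n$. A step
that adds a state to $I$ and vacates another one only renames and rescales a
state. Hence, after renaming, the evolution of $I$ is a word over $\kk$ on
$n_I$ states.

Choose times with $|I(t)|=n_I$ that are separated by windows. Let the first
one, $t_I$, lie in the first middle window, and the last one, $t_I'$, in the
last middle window. The products between these times are positive and have rank
$r_I$. If $m'$ is large, then $(F_{n_I})$ and $(G_{n_I})$ show that the product
from $t_I$ to $t_I'$ has a narrow form $h_1^Ih_0^Ih_2^I$ of bounded length. We
apply $(F_{n_I})$ after the first positive factor, so that the $r_I$ nonzero
columns of $h_1^Ih_0^I$ are positive.

It remains to run these words on $n$ states. Follow the old steps from
$\bar t$. At time $t_I$, apply $h_1^I$, leave the class $I$ at rest on $r_I$
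states, and omit its old steps. Since $r_I\le|I(t)|$ for all $t$, an empty
state is available whenever another class needs one, although it may have a
different name. Construct the second half in the same way, backward from the
right end, using the words $h_2^I$.

When all classes are at rest, each half occupies $r$ states. If $r<n$, the two
halves are matched by at most $2n$ moves to empty states. If $r=n$, no state
has been renamed. Then apply the matrices $h_0^I$. All old steps in $m'-2$
windows have been removed, and a bounded number of steps has been added.
\end{proof}

From now on, $P$ and $y$ refer to the modified word, $I(t^*)=Z_I$, and the
numbers $\delta$ are unchanged. The upper bounds by $\delta$ remain valid.

\begin{lemma}\label{chains}
There are two sequences of cuts $t_1<\dots<t_{m_0}$, one in the initial windows
and one in the damped windows, with the following properties.

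(i) $P_{pK}(t_a,t_{a+1})\approx P_{pK}(t_a,t^*)$ for all $p$, $K$, and $a<m_0$.

(ii) For $I\ne J$, the valuation of $P_{IJ}(t_a,t^*)$ is either constant or
strictly increasing in $a$. In the first sequence it is constant only for
steady pairs, and in the second one it is never constant.

(iii) $P_{IJ}(t_a,t^*)\gtrsim\theta\delta_{IJ}$ for all pairs in the first
sequence and for steady pairs in the second one.

In addition, $P_{pK}(t_0,t^*)\gtrsim\theta\delta_{pK}$.
\end{lemma}
\begin{proof}
For an initial or damped window $[s,t]$ and $I\ne J$, we have
\begin{equation}\label{heavy}
P_{IJ}(s,t)\gtrsim P_{IJ}(t,t^*).
\end{equation}
For initial windows this follows from Lemma~\ref{structure}(b), and $\gg$ holds
unless the pair is steady. For the $k$-th damped window, the left side has been
multiplied by at least $\kappa_k^z$. Every path on the right side uses a later
exit, whose multiplier is $\ll\kappa_k^z$. So $\gg$ holds for all pairs. This
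gives (ii) and (iii).

Consider a heaviest path from $p$ at one of these cuts to $K$ at time $t^*$.
Number the windows from this cut. The valuation of the path exceeds that of the
largest entry in row $p$ of the original first window by at most
$\Delta+\omega$, where $\Delta$ belongs to that window. The term $\omega$ is
needed only for damped windows. By Lemma~\ref{structure}(a), the path meets a
class in each later window of the same group.

Among the windows $2,5,\dots,3n+2$, there are two, numbered $j<j'$, in which it
meets the same class $I$. Follow the path until it meets $I$ in window $j$,
stay in $I$ through window $j+1$, and pass to $K$ in window $j+2$. By
\eqref{heavy}, the new path is at least as heavy, up to a unit. It reaches $K$
within $3n+1$ windows. Taking every $(3n+1)$-th cut proves (i).

The same argument in the original word shows that $P_{pI}(t_0,c_0)$ is
attained, up to a unit, within $3n+1$ windows. A later initial window leads
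from $I$ to $K$ with weight $\gtrsim\theta\delta_{IK}$. This proves the last
claim.
\end{proof}

We now show that the error in $y$ can be corrected by inserting steps. For
$t_0\le t\le\bar t$ and $p,q\in X$, and for $t=t^*$ and $p,q\in Z$, put
\[
\tau_t(p,q)=\sum_{I,J}P_{pI}(t,t^*)\,\delta_{IJ}\,P_{Jq}(t_0,t).
\]
For each such triple, insert at time $t$ the step $\Id+x\tau_t(p,q)E_{pq}$ with
its own variable $x\ge0$. For $p,q\in Z_I$, also multiply $h_0^I$ on the right
by $\Id-xE_{pq}$ with another variable $x\ge0$. If these variables are $\ll1$,
the new matrix $h_0^I$ is still a word of bounded length.

Divide the entries of the resulting matrix $y$ by the corresponding
$\delta_{pK}$. This gives a polynomial map $\Phi$ with values in $\FF^d$,
$d=nr$. Its coefficients belong to $\cO$. Indeed, consider a path through
several inserted steps. Attach each factor $P_{pI}(t,t^*)$ of a $\tau$ to the
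preceding part of the path, and each factor $P_{Jq}(t_0,t)$ to the following
part. The first part is then bounded by $\delta_{p_0I}$, where $p_0$ is the
initial state. Every later part is bounded by some $\delta_{JI'}$, and
Lemma~\ref{structure}(b) applies.

\begin{lemma}\label{open}
The convex hull of $0$ and the partial derivatives of $\Phi$ at $0$ contains
all coordinate vectors multiplied by $\pm\varepsilon$.
\end{lemma}
\begin{proof}
Suppose not. By separation, there is a linear functional $\lambda$ on
$n\times r$ matrices, whose coefficients satisfy
$\max|\lambda_{pk}|\delta_{pK}=1$ with $K$ the class of the column $k$, such
that the numbers $w_t(p,q)=\lambda\bigl(P(t_0,t)E_{pq}P(t,c_1)\Sigma\bigr)$
satisfy
\begin{equation}\label{mult}
\tau_t(p,q)\,w_t(p,q)\ge-\varepsilon,\qquad
w_{t^*}(p,q)\lesssim\varepsilon\quad\text{for }p,q\in Z_I .
\end{equation}
For $s\le t$ we have the identity
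\begin{equation}\label{comm}
\sum_pP_{pi}(s,t)\,w_s(p,k)=\sum_qP_{kq}(s,t)\,w_t(i,q),
\end{equation}
since both sides equal $\lambda\bigl(P(t_0,t)E_{ik}P(s,c_1)\Sigma\bigr)$. Put
\[
M_{KJ}=\sum_{i\in Z_K,\ q\in Z_J}|w_{t^*}(i,q)|,\qquad
\varphi(s)=\sum_{K,J}P_{KJ}(s,t^*)\,M_{KJ}.
\]
Then $M_{KK}\lesssim\varepsilon$, and $v(\varphi(s))$ is nondecreasing in $s$.
Below, $\cO(x)$ denotes a product of $x$ and an element of $\cO$.

Let $s\le\bar t$ and $0\le\alpha\lesssim P_{Jq}(t_0,s)$. Take $t=t^*$ and $k=q$
in \eqref{comm}, sum over $i\in Z_K$, and multiply by $\alpha$. By
\eqref{mult}, each term on the left is at least $-\cO(\varepsilon/\delta_{KJ})$.
Hence, for every $p$,
\begin{equation}\label{upper}
\alpha P_{pK}(s,t^*)\,w_s(p,q)\le
\cO\Bigl(\alpha\sum\nolimits_{J'}P_{qJ'}(s,t^*)M_{KJ'}
+\varepsilon/\delta_{KJ}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{upper2}
P_{pK}(s,t^*)\,w_s(p,k)\le\cO(\varphi(s)+\varepsilon),\qquad k\in K(s).
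\end{equation}

\emph{Step 1: $\varphi(t_0)\gtrsim\theta$.} The square submatrix of $y$ on the
chosen rows has a unit determinant, and its $(I,J)$ block is
$\lesssim\delta_{IJ}$. By Cramer's rule and Lemma~\ref{structure}(b), its
inverse satisfies the same bounds. Since
$w_{t_0}(p,k)=\sum_j\lambda_{pj}y_{kj}$, there are $p$ and $k\in K(t_0)$ with
$w_{t_0}(p,k)\delta_{pK}\gtrsim1$. By Lemma~\ref{chains},
$P_{pK}(t_0,t^*)w_{t_0}(p,k)\gtrsim\theta\gg\varepsilon$. This number is
positive by \eqref{mult}, and \eqref{upper2} proves the claim.

\emph{Step 2: if a sequence from Lemma~\ref{chains} satisfies
$\varphi(t_{m_0})\gg\varepsilon$, then $\varphi(t_a)\approx\varphi(t_{a+1})$
for some $a$.} Suppose that $\varphi(t_a)\gg\varphi(t_{a+1})$ for all $a$. Call
a pair $(K,J)$ \emph{dominant} at $t_a$ if
$P_{KJ}(t_a,t^*)M_{KJ}\approx\varphi(t_a)$. For such a pair, $K\ne J$ and
$M_{KJ}\gg\varepsilon/\delta_{KJ}$. There are nine cuts with the same dominant
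pairs. We rename them $t_1<\dots<t_9$.

Let $s$ be the last time with $\varphi(s)\approx\varphi(t_6)$, so that
$t_6\le s<t_7$. Let $G$ be the step from $s$ to $s+1$. Since
$\varphi(s+1)\ll\varphi(s)$, there are classes $K,J$ and an exit $G_{ij}$ from
$K$ such that
\begin{equation}\label{drop}
G_{ij}\,P_{jJ}(s+1,t^*)\,M_{KJ}\approx\varphi(t_6).
\end{equation}
The pair $(K,J)$ is dominant at $t_6$, and hence at $t_1$. We claim that $J$ can
be chosen so that also
\begin{equation}\label{maximal}
P_{JJ'}(t_4,t^*)\,M_{KJ'}\ll M_{KJ}\qquad\text{for all }J'\ne J .
\end{equation}
Indeed, by Lemma~\ref{chains}(i) and dominance at $t_1$,
\[
P_{KJ}(t_1,t_2)P_{JJ'}(t_3,t^*)M_{KJ'}\lesssim\varphi(t_1)
\approx P_{KJ}(t_1,t_2)M_{KJ}.
\]
So, if \eqref{maximal} fails for some $J'$, then the valuation of
$P_{JJ'}(t_a,t^*)$ is the same for $a=3$ and $a=4$. By Lemma~\ref{chains}(ii)
it is constant, and $P_{JJ'}(t_9,t^*)M_{KJ'}\approx M_{KJ}$. By
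Lemma~\ref{chains}(i) at $t_7$, a heaviest path from $j$ to $J$ can be taken to
arrive by time $t_8$. It can then continue to $J'$ after $t_9$. Thus
\eqref{drop} holds for $J'$, and we replace $J$ with $J'$. These replacements
cannot cycle, since a cycle would give unit paths in both directions between
distinct classes. The claim follows.

We show next that
\begin{equation}\label{persist}
w_s(i,k)>0\quad\text{and}\quad w_s(i,k)\gtrsim M_{KJ}
\qquad\text{for some }k\in J(s).
\end{equation}
Apply \eqref{comm} to the times $t_4$ and $t^*$, summed over $Z_K$ and
$J(t_4)$. By \eqref{mult} and \eqref{maximal}, its right side is positive and
$\approx M_{KJ}$. So, for some $p$ and $k'\in J(t_4)$, the number
$P_{pK}(t_4,t^*)w_{t_4}(p,k')$ is positive and $\gtrsim M_{KJ}$.

By Lemma~\ref{chains}(i), $P_{pi}(t_4,s)\approx P_{pK}(t_4,t^*)$. Apply
\eqref{comm} to the times $t_4$ and $s$ and the state $i$, summed over
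$J(t_4)$. Each term on the left is at least $-\cO(\varepsilon/\delta_{KJ})$.
Therefore
\[
\sum\nolimits_qP_{Jq}(t_4,s)\,w_s(i,q)\quad
\text{is positive and }\gtrsim M_{KJ}.
\]
For $q\notin J(s)$, use \eqref{upper} with $p=i$ and $\alpha=P_{Jq}(t_4,s)$.
The terms with $J'\ne J$ are $\ll M_{KJ}$ by \eqref{maximal}. So is the term
with $J'=J$, because a path from $J$ to $J$ through $q$ is not a unit path.
Thus the states $q\notin J(s)$ cannot account for the sum, and \eqref{persist}
follows.

Since $G_{ij}$ is an exit, row $i$ of $G$ differs from that of $\Id$. As
$k\ne i$, row $k$ does not. Hence $k\in J(s+1)$, and \eqref{comm} gives
$w_{s+1}(j,k)=\sum_pG_{pj}w_s(p,k)$. Multiply this equality by
$P_{jJ}(s+1,t^*)$. Every term on the right is at least $-\cO(\varepsilon)$ by
\eqref{mult}. The term with $p=i$ is positive and $\gtrsim\varphi(t_6)$ by
\eqref{drop} and \eqref{persist}. Now \eqref{upper2} gives
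$\varphi(s+1)\gtrsim\varphi(t_6)$, contrary to the choice of $s$.

\emph{Step 3.} By Step~1 and Lemma~\ref{chains}(iii), $\varphi\gtrsim\theta^2$
on the first sequence. By Step~2, $\varphi(t_a)\approx\varphi(t_{a+1})$ for some
$a$. By Lemma~\ref{chains}(ii), a pair $(K,J)$ that is dominant at $t_{a+1}$ is
steady. It satisfies $\delta_{KJ}M_{KJ}\gtrsim\theta^2$. Therefore
$\varphi\gtrsim\theta^3\gg\varepsilon$ on the second sequence. On that sequence
the terms with $K=J$ are negligible, and the valuations of all other nonzero
terms strictly increase. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
By Lemma~\ref{open} and Carath\'eodory's theorem, there are bounded vectors
$x^{\pm k}\ge0$, $k=1,\dots,d$, each with at most $d+1$ nonzero coordinates,
that the derivative of $\Phi$ at $0$ maps to $\pm\varepsilon$ times the $k$-th
coordinate vector. Choose $\eta>0$ with $v(\eta)=9\omega/2$. For
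$\zeta\in[-1,1]^d$,
\[
\Phi\Bigl(\eta\sum_k\bigl((1+\zeta_k)x^{+k}+(1-\zeta_k)x^{-k}\bigr)\Bigr)
=\Phi(0)+2\eta\varepsilon\zeta+\cO(\eta^2).
\]
Brouwer's theorem holds for polynomial maps over $\FF$ by transfer. Since
$\eta\ll\varepsilon$ and $v(\eta\varepsilon)<9\omega$, it shows that any change
of $y$ of order $9\omega$ can be produced with at most $2d(d+1)$ inserted steps
and with all variables $\ll1$.

Choose $\rho>0$ with $v(\rho)=\Delta_0+9\omega$, and put $R=\diag(1/\pi_p)$. The
entries of $Rg$ lie in $[1/\chi_0,1]$, and $Rg$ has a minor of order $r$ that is
$\gtrsim1$. This gives property (i) of Definition~\ref{good}.

Let $H_0$ be the original product from $t_0$ to $c_1$, so that $g=H_0S$. We have
$U_\rho^{-1}=\Id-\rho'\one\one^T$ with $\rho'=\rho/(1+n\rho)$, and
$\one^TS=\one^T$. Hence
\[
U_\rho^{-1}RgU_\rho^{-1}=\hat HS,\qquad
\hat H=U_\rho^{-1}(RH_0-\rho'Rg\one\one^T).
\]
The entries of $\hat H-RH_0$ are $\lesssim\rho$. By \eqref{rows}, the matrix
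$R^{-1}\hat H\Sigma-H_0\Sigma$ has order $9\omega$. The changes made in
Lemmas~\ref{clear} and~\ref{middle} have order $\gamma\ge9\omega$. So we can
choose the inserted steps in such a way that the resulting word $H$ from $t_0$
to $c_1$ satisfies $RH\Sigma=\hat H\Sigma$.

The entries of $\hat H$ belong to $\cO$. So do those of $RH$, because $H$ passes
through $Z$ and \eqref{rows} holds. By \eqref{schur}, the entries of
\[
U_\rho RHSU_\rho-Rg=U_\rho(RH-\hat H)(S-\Sigma\beta)U_\rho
\]
have valuations at least $e_0$. We have $e_0>Cv(\rho)$ by
Lemma~\ref{structure}(a) and the choice of $\omega$. Splitting $RHS$ at time
$t^*$ as $h_1\Pi_Zh_2$ gives (ii). Property (iii) follows from
Lemma~\ref{middle} if $m'$ is large enough.

The matrices $R^{-1}h_1B_Z$ and $h_2^TB_Z$ are positive, have entries in $\cO$,
and have unit minors of order $r$. Their residues are block triangular with at
least two classes, so their values of $\chi$ lie outside $\cO$. For each of
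them, the norm in the definition of stiffness is $\gtrsim|x|$. This gives (iv),
with a strict inequality.

Finally, make $h_1$ and $h_2$ nonsingular by replacing the zero diagonal entries
of their steps with sufficiently small positive elements. Properties (i)--(iv)
are preserved. Thus $g$ is $C$-good, which contradicts Lemma~\ref{structure}.
\end{proof}

This completes the induction, and Theorem~\ref{words} holds for all $n$.

\section{Embeddable matrices}\label{s6}

We now return to Kolmogorov's equations and prove the results stated in
Section~\ref{s1}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N(n)=N_n$, and let $\mathcal P$ be the set of products of at most $N(n)$
elementary stochastic matrices. This set is compact. By $(G_n)$ and
Lemma~\ref{doob}, it contains every finite product of elementary stochastic
matrices.

A Poisson matrix has the form $\exp(\tau(E_{ij}-E_{ii}))$ with $\tau\ge0$. So a
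product of Poisson matrices is embeddable, with a piecewise constant
$Q$-function. Consequently, every matrix in $\mathcal P$ is a limit of
embeddable matrices.

Conversely, the solution of \eqref{KE} depends continuously on $Q\in L^1$, and
piecewise constant $Q$-functions are dense. For a constant $Q$, the Lie product
formula expresses $e^{tQ}$ as a limit of products of Poisson matrices. Hence
every embeddable matrix belongs to $\mathcal P$, and (ii) follows. Since
$\det P(0,1)=\exp\int_0^1\operatorname{tr}Q(t)\,dt>0$, all factors of an
embeddable matrix are Poisson matrices. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{semialg}]
By Theorem~\ref{main}, the embeddable matrices form a finite union of
polynomial images of $[0,1)^{N(n)}$. The first statement follows from the
Tarski--Seidenberg theorem~\cite{BCR}.

For each $N$, Tarski's algorithm decides whether every product of $N+1$ Poisson
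matrices is a product of at most $N$ of them. By Theorem~\ref{main}, the answer
is positive for some $N$. For the first such $N$, all finite products of
Poisson matrices, and hence all embeddable matrices, are products of at most
$N$ factors. Quantifier elimination then produces the required polynomials.
\end{proof}

\begin{remark}
Theorem~\ref{main} extends to nonconservative $Q$-functions, whose row sums are
nonpositive. As in~\cite{FMS}, add an absorbing state and apply the theorem to
$n+1$ states. Poisson matrices have positive diagonals, so no factor can
contain a transition out of the added state. Thus $P(0,1)$ is a product of at
most $N(n+1)$ matrices, each of which is a Poisson matrix or kills the process
in one state.
\end{remark}

\begin{remark}
A Poisson matrix is also generated by any smooth nonnegative rate with the
right integral. Therefore measurable, piecewise constant, and infinitely
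differentiable $Q$-functions give the same matrices $P(0,1)$.
\end{remark}

\begin{remark}
The proof shows that $N(n)$ is computable, but it gives no explicit estimate.
For $n=3$ the smallest value is seven~\cite{Fry,Rob}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} M. Baake, J. Sumner, Embedding of Markov matrices for $d\le4$,
J. Math. Biol. 89 (2024); arXiv:2311.02596.

\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math.
Soc. 85 (1957) 219--227.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry,
Springer, Berlin, 1998.

\bibitem{DL} L. van den Dries, A.H. Lewenberg, $T$-convexity and tame
extensions, J. Symbolic Logic 60 (1995) 74--102.

\bibitem{FMS} E.A. Feinberg, M. Mandava, A.N. Shiryaev, On solutions of
Kolmogorov's equations for nonhomogeneous jump Markov processes, J. Math. Anal.
Appl. 411 (2014) 261--270.

\bibitem{Fel} W. Feller, On the integro-differential equations of purely
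discontinuous Markoff processes, Trans. Amer. Math. Soc. 48 (1940) 488--515.

\bibitem{Fry} H. Frydman, On a number of Poisson matrices in bang-bang
representations for $3\times3$ embeddable matrices, J. Multivariate Anal. 13
(1983) 464--472.

\bibitem{Goo} G.S. Goodman, An intrinsic time for non-stationary finite Markov
chains, Z. Wahrsch. Verw. Gebiete 16 (1970) 165--180.

\bibitem{Joh} S. Johansen, The bang-bang problem for stochastic matrices,
Z. Wahrsch. Verw. Gebiete 26 (1973) 191--195.

\bibitem{JR} S. Johansen, F.L. Ramsey, A bang-bang representation for
$3\times3$ embeddable stochastic matrices, Z. Wahrsch. Verw. Gebiete 47 (1979)
107--118.

\bibitem{Kol} A. Kolmogoroff, \"Uber die analytischen Methoden in der
Wahrscheinlichkeitsrechnung, Math. Ann. 104 (1931) 415--458.

\bibitem{Rob} L. Robert, Bang--bang representation of $3\times3$ embeddable
stochastic matrices, arXiv:2608.08242, 2026.

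\bibitem{Son} I.M. Sonin, The decomposition-separation theorem for finite
nonhomogeneous Markov chains and related problems, IMS Collections 4 (2008)
1--15.

\end{thebibliography}

\end{document}
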